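\documentclass[12pt]{amsart}
\usepackage{amssymb,amstext,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\Pic}{\mathop\mathrm{Pic}\nolimits}
\newcommand{\Proof}{\noindent{\it{Proof.}}\ \ }
\newcommand{\QED}{\ \ $\Box$}

\title[Connected components of real surfaces]
{On the number of connected components of real surfaces in projective 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We prove that there is $\varepsilon>0$ such that, for every large $d$, some
non-singular real surface of degree $d$ in $\bp^3$ has at least
$(3/8+\varepsilon)d^3$ connected components. Thus the constant $3/8$ of Bihan
and Brugall\'e is not the answer to the asymptotic form of Hilbert's question
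on the number of sheets of a surface. Our $\varepsilon$ is not explicit.

The additional components come from real double coverings of products of two
hyperelliptic curves. We insert these coverings into surfaces in $\bp^3$ by
means of a density argument in the real Jacobian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Kharlamov72}, Kharlamov proved that a non-singular real quartic in
$\bp^3$ has at most ten connected components. Quartics are K3 surfaces, and
their real forms were later classified through periods by Nikulin
\cite{Nikulin79}, who completed the enumeration for all polarizations in
\cite{Nikulin05}. In higher degrees this method is not available, and even the
first question on surfaces in Hilbert's 16th problem is open:
{\it What is the maximal number $\beta(d)$ of connected components of $X(\br)$
for a non-singular real surface $X\subset\bp^3$ of degree $d$?}
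For quintics it is only known that $23\le\beta(5)\le 25$, see \cite{Orevkov01}.

Bihan \cite{Bihan03} showed that the limit
$$
\zeta=\lim_{d\to\infty}\beta(d)/d^3
$$
exists. The Smith--Thom and Petrovskii--Oleinik inequalities give
$\zeta\le 5/12$. Perturbing doubled surfaces, Bihan obtained $\zeta\ge 13/36$
in \cite{Bihan03}, and in \cite{Bihan03a} he proved
$\zeta\ge\delta_{0,2}/6+1/12$, where $\delta_{0,2}$ is the analogous constant
for double planes. Brugall\'e \cite{Brugalle06} then found the exact value
$\delta_{0,2}=7/4$. Hence
\begin{equation}
\frac38\le\zeta\le\frac5{12},
\label{oldbounds}
\end{equation}
and nothing more can be obtained from Bihan's inequality. We know of no later
improvement of \eqref{oldbounds}. The same surfaces are the starting point of
Arnal's constructions in higher dimensions \cite{Arnal22}.

Here we show that the lower bound is not sharp. Iteration of Bihan's doubling
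produces, among other pieces, double coverings of products $C_1\times C_2$ of
hyperelliptic curves. Suppose that $C_i$ has genus about $g_i$, and that the
branch curve has degree about $2g_i$ on $C_i$. Patchworking in general position
gives such a piece about $\frac{15}{2}g_1g_2$ components.
In Sect.~\ref{sectripods} and \ref{secexistence} we construct a covering with
$8g_1g_2$ components. It is defined by special pencils on the two curves, which
we call {\it tripods}.

The difficulty is that the line bundle carrying a tripod is not one of those
which come from the ambient space. In Sect.~\ref{secexistence} we approximate it
by a divisor supported at the two points at infinity. The coefficients of this
divisor are very large, and we do not control them. In Sect.~\ref{secexcess} we
show that the additional degree can be used with so small a loss that a part of
the gain survives. In Sect.~\ref{secP3} we pass to surfaces in $\bp^3$. The
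result is the following.

\begin{theorem}
\label{Intmain}
One has $\zeta>3/8$. In other words, there is $\varepsilon>0$ such that for
every sufficiently large $d$ there exists a non-singular real surface of degree
$d$ in $\bp^3$ with at least $(3/8+\varepsilon)d^3$ connected components.
\end{theorem}

This falls short of determining $\zeta$. The proof uses Kronecker's theorem and
gives no numerical value of $\varepsilon$. It does not decide whether
$\zeta=5/12$, and it does not improve the known bounds for the first Betti
number.

\section{Connected components of real double coverings of products of curves}
\label{secproducts}

\subsection{Known results and elementary patchworking}
\label{secold}
All polynomials and curves below are real. We write $\br_+=(0,\infty)$ and
$\br^\ast=\br\setminus\{0\}$. An oval of a plane curve is {\it even} if it lies
inside an even number of other ovals. We need two results on plane curves.

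\begin{theorem}
\label{theoremplane}
(i) (Harnack \cite{Harnack76}) For every $k$ there is a non-singular real plane
curve of degree $2k$ with $(2k-1)(k-1)+1$ ovals.

(ii) (Brugall\'e \cite{Brugalle06}, Theorem 1.1) There are non-singular real
plane curves of degree $2k$ with $(7/4-o(1))k^2$ even ovals as $k\to\infty$.
\end{theorem}

A {\it regular component} of a system of equations $S=0$ is a compact connected
component of its set of real solutions along which $S$ is a submersion. By the
implicit function theorem, regular components persist under perturbations of $S$
which are $C^1$-small on compact sets.

Let $F$ be a smooth function on a smooth surface $Y$. An {\it island} of $F$ is
a compact set $I\subset Y$ such that $F<0$ on the boundary of $I$ and $F>0$ at
some point of $I$. Its {\it weight} is $2$ if $I$ is a connected component of
$Y$ on which $F$ is everywhere positive, and $1$ otherwise. We denote by
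$\nu(F)$ the supremum of the total weights of finite families of pairwise
disjoint islands. We use three simple facts.

(a) An island and its weight are preserved when $F$ is multiplied by a positive
function or is slightly perturbed.

(b) Let $U_1,\dots,U_m$ be distinct relatively compact components of $\{F>0\}$,
and let a smooth function $\ell$ be positive on their closures. For small
$\eta>0$, the sets $U_j\cap\{F\ge\eta\ell/2\}$ are disjoint islands of
$F-\eta\ell$.

(c) If $\nu(F)\ge m$ and $\eta>0$ is a small regular value of $F$, then the
equation $v^2=F-\eta$ has at least $m$ regular components in $Y\times\br$.
Indeed, the solutions over an island form a non-empty compact open subset of the
set of all solutions, and over an island of weight $2$ they form two sheets.

\medskip

The next two lemmas are elementary cases of Viro's patchworking \cite{Viro06}.
As in \cite{Bihan03a}, a small loss of degree frees us from matching conditions.

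\begin{lemma}
\label{lemmablocks}
Let $f(x_1,\dots,x_m)$ have degree at most $n$ in each variable, and let
$\Gamma\subset\bz_{\ge0}^m$ be finite. There is a polynomial $F$ with exponents
in $\bigcup_{\gamma\in\Gamma}((n+2)\gamma+[0,n]^m)$ which has at least
$\sharp\Gamma$ times as many regular components in $\br_+^m$ as $f$.
For $m=2$, the same holds for $\nu$ on $\br_+^2$.
\end{lemma}

\Proof For small $t>0$ put
$$
F=\sum_{\gamma\in\Gamma}t^{\sum_k((n+2)\gamma_k^2-n\gamma_k)}\,x^{(n+2)\gamma}
f(t^{2\gamma_1}x_1,\dots,t^{2\gamma_m}x_m).
$$
Fix $\gamma'\in\Gamma$, substitute $x_k=t^{-2\gamma'_k}X_k$, and divide by the
positive factor in front of $f$ in the summand $\gamma'$. This summand becomes
$f(X)$. In another summand $\gamma$, the monomial of $f$ with exponent $j$
acquires $t$ to the power
$$
\sum_k\left((n+2)(\gamma_k-\gamma'_k)^2+(\gamma_k-\gamma'_k)(2j_k-n)\right)\ge2.
$$
So the limit as $t\to0$ is $f(X)$. For small $t$, the copies of a compact subset
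of $\br_+^m$ which correspond to different $\gamma'$ are disjoint. \QED

\begin{lemma}
\label{lemmarect}
Fix positive integers $a,b$, and let $K\to\infty$. Among polynomials in two
variables of bidegree at most $(aK-2,\,bK-2)$ there are

(i) one with $(ab-o(1))K^2$ regular components in $\br_+^2$;

(ii) one with $\nu\ge(\frac78ab-o(1))K^2$ on $\br_+^2$.
\end{lemma}

\Proof Take the largest $k$ with $2k+2\le K-2$. Let $f$ be an affine equation of
the corresponding curve of Theorem \ref{theoremplane}, negative outside all
ovals. At most $2k$ ovals meet the line at infinity. Each of the remaining even
ovals is the outer boundary of its own bounded component of $\{f>0\}$. In case
(ii) we subtract a small constant and obtain islands by (b). After a
translation, the ovals or islands lie in $\br_+^2$. The polynomial
$$
f(x,y)+t^{2k+2}(xy)^{2k+2}f\left(\frac1{tx},\frac1{ty}\right)
$$
has degree at most $K-2$ in each variable and tends to $f$ as $t\to0$. After the
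substitution $(x,y)=(X/t,Y/t)$ and division by $(XY/t)^{2k+2}$, it tends to
$f(1/X,1/Y)$. So for small $t$ it has $(1-o(1))K^2$ ovals in case (i), and
$(\frac78-o(1))K^2$ disjoint islands in case (ii). It remains to apply Lemma
\ref{lemmablocks} with $n=K-2$ and an $a\times b$ array $\Gamma$. \QED

\subsection{Tripods and their double coverings}
\label{sectripods}
Let $L$ be a real line bundle on a non-singular real curve $C$. The fibres of
$L^2$ over real points are canonically oriented. So for real sections $p,q$ of
$L^2$, the section $\Phi=p+\sqrt{-1}\,q$ has an argument at every real point
where it does not vanish. Regular functions are the case of trivial $L$.

A closed arc or a circle in $C(\br)$ has {\it type} $\alpha\in\bz/3\bz$ if
$\Phi\ne0$ on it and
$$
\arg\Phi=120^\circ\alpha+\delta,\qquad |\delta|<35^\circ .
$$
An arc of type $\alpha$ is a {\it crest} if $\delta<-25^\circ$ at both its ends
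and $\delta>25^\circ$ at some point. It is a {\it trough} if $\delta>25^\circ$
at both its ends and $\delta<-25^\circ$ at some point.

We call $\Phi$ a {\it $g$-tripod} if $C(\br)$ contains $g$ circles of type $0$
and, for each $\alpha$, contains $g$ pairwise disjoint crests and $g$ pairwise
disjoint troughs of type $\alpha$. A crest may meet a trough, and both may lie
on one of the circles. Sets of different types are automatically disjoint.

\begin{lemma}
\label{lemmaproduct}
Let $\Phi_i=p_i+\sqrt{-1}\,q_i$ be a $g_i$-tripod given by regular functions on
an affine curve $C_i$, $i=1,2$. Then on $C_1(\br)\times C_2(\br)$ we have
$$
\nu(p_1p_2+q_1q_2)\ge 8g_1g_2 .
$$
\end{lemma}

\Proof The function has the sign of $\cos\theta$, where
$\theta=\arg\Phi_2-\arg\Phi_1$. On a product of two circles of type $0$ we have
$|\theta|<70^\circ$. This gives $g_1g_2$ islands of weight $2$.

On the product of a crest of type $\alpha$ and a trough of type $\alpha+1$ we
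have $\theta=120^\circ+\delta_2-\delta_1$. On the boundary of this rectangle
$110^\circ<\theta<190^\circ$, while $50^\circ<\theta<70^\circ$ at some point.
So it is an island. By symmetry, so is the product of a trough of type
$\alpha+1$ and a crest of type $\alpha$. We get $6g_1g_2$ rectangles, disjoint
from each other and from the tori above. \QED

\medskip

Next we replace one of the two curves by a line. As in \cite{Brugalle06}, the
branch curve will be a perturbation of a reducible curve.

\begin{lemma}
\label{lemmacylinder}
Let $\Phi=p+\sqrt{-1}\,q$ be a $g$-tripod given by regular functions on an
affine curve $C$. For every $n\ge2$ there is a polynomial $H(X)$ of degree at
most $2n+1$, with coefficients in $\br p+\br q$, such that
$\nu(H)\ge\frac92g(n-1)$ on $C(\br)\times\br^\ast$.
\end{lemma}

\Proof Put $\ell_\alpha=|\Phi|\sin(\arg\Phi-120^\circ\alpha)\in\br p+\br q$.
Then $\ell_0+\ell_1+\ell_2=0$. On a set of type $\alpha$,
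\begin{equation}
\ell_\alpha\text{ has the sign of }\delta,\qquad
\ell_{\alpha+1}<0,\qquad \ell_{\alpha-1}>0 .
\label{signs}
\end{equation}
Let $d_j=\ell_0$ for even $j$, and $d_j=\ell_1$ for odd $j$. For large
$\lambda$ put
$$
D=\sum_{j=0}^n\lambda^{-j^2}d_jX^j,\qquad
r=\prod_{j=0}^{n-1}\left(1-\frac{X}{\lambda^{2j+1}}\right),\qquad H_0=XrD .
$$
All estimates below are uniform on the arcs and circles of the tripod.

For $0<j<n$ let $J_j=[\lambda^{2j-1},\lambda^{2j+1}]$. Inside $J_j$ the sign of
$r$ is $(-1)^j$, and on $J_j$ we have
\begin{equation}
D=\lambda^{-j^2}X^j\left(d_j+\sigma d_{j+1}+O(\lambda^{-2})\right),\qquad
\sigma=\frac{X}{\lambda^{2j+1}}+\frac{\lambda^{2j-1}}{X}.
\label{Dlocal}
\end{equation}
Here $\sigma$ increases from $2/\lambda$ at $X=\lambda^{2j}$ to
$1+\lambda^{-2}$ at the ends of $J_j$.

\medskip

{\bf The case $X>0$, type $0$.} At the ends of $J_j$ the bracket in
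\eqref{Dlocal} is close to $-\ell_2<0$.

Let $j$ be even. Then $\ell_0+\sigma\ell_1$ is negative over the ends of a
crest, and it is positive where $\delta>25^\circ$ and $X=\lambda^{2j}$. So the
product of a crest and a slightly shortened $J_j$ is an island of $H_0$.

Let $j$ be odd. Then $\ell_1+\sigma\ell_0=(1-\sigma)\ell_1-\sigma\ell_2$ is
negative and bounded away from zero over a whole circle of type $0$. So $H_0$ is
positive inside $J_j$ and changes sign at its ends. The product of the circle
and a slightly lengthened $J_j$ is an island. We lengthen these intervals by
less than we shortened their neighbours.

\medskip

{\bf The case $X>0$, type $1$.} Let $j$ be odd. Up to a positive factor and a
small error, $H_0$ equals $-\ell_1-\sigma\ell_0$ inside $J_j$. This is close to
$\ell_2<0$ near the ends of $J_j$, negative over the ends of a trough, and
positive where $\delta<-25^\circ$ and $X=\lambda^{2j}$. So the product of a
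trough and a slightly shortened $J_j$ is an island.

These two cases give $g(n-1)$ rectangles and at least $g(n-1)/2$ annuli.

\medskip

{\bf The case $X<0$.} Here $r>0$, and $H_0$ has the sign of
$\sum_j\lambda^{-j^2}d'_j|X|^j$, where $d'_j=-\ell_0$ for even $j$ and
$d'_j=\ell_1$ for odd $j$. At $|X|=\lambda^{2j}$ this sum is a positive multiple
of $d'_j+O(\lambda^{-1})$. For $0<j<n$, take a trough of type $0$ if $j$ is
even, and a crest of type $1$ if $j$ is odd. By \eqref{signs}, $d'_{j\pm1}<0$ on
the whole arc, while $d'_j$ is negative at its ends and positive somewhere. So
the product of the arc and $[-\lambda^{2j+2},-\lambda^{2j-2}]$ is an island.
Shortening the intervals slightly, we get $g(n-1)$ disjoint islands.

\medskip

{\bf The case $X>0$, type $2$.} Let $0\le j<n$ and $X=\lambda^{2j+1}u$, where
$1/3\le u\le3$. Then $D$ is a positive multiple of
$d_j+d_{j+1}u+O(\lambda^{-2})$, and the error is small together with its
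derivative in $u$. By \eqref{signs}, $d_j$ has the sign $-(-1)^j$. Also
$\sin25^\circ<|d_j/d_{j+1}|<1/\sin25^\circ$. So over an arc of type $2$, the
zeros of $D$ in this strip form the graph of a continuous function $u(P)$ close
to $|d_j/d_{j+1}|$. Since $r$ has the sign of $(-1)^j(1-u)$, we have $H_0>0$
exactly between this graph and the line $u=1$.

Since $d_j+d_{j+1}=-\ell_2$, the function $u(P)-1$ has one sign where
$\delta>25^\circ$ and the opposite sign where $\delta<-25^\circ$. Hence over
each crest there is a relatively compact component of $\{H_0>0\}$ on one side of
the line $u=1$, and over each trough there is one on the other side. This gives
$2gn$ distinct components.

\medskip

Finally put $H=H_0-\eta\ell_1$ with small $\eta>0$. Since $\ell_1>0$ on arcs of
type $2$, the last $2gn$ components give disjoint islands by (b). The other
islands persist by (a). The total is at least $\frac92g(n-1)$. \QED

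\subsection{Existence of tripods on affine hyperelliptic curves}
\label{secexistence}
Let $G$ be a polynomial of degree $2h$ with positive leading coefficient and
$2h$ distinct real roots. The affine curve
\begin{equation}
C:\ v^2=G(x)
\label{curve}
\end{equation}
has genus $h-1$, and $C(\br)$ has $h-1$ compact components. The non-singular
completion of $C$ has two real points at infinity, $\infty_+$ and $\infty_-$. We
denote by $V(N,M)$ the space of real regular functions on $C$ with poles of
orders at most $N$ at $\infty_+$ and $M$ at $\infty_-$. Negative $M$ is allowed
and prescribes a zero. The space $V(N,N)$ is spanned by the monomials
\begin{equation}
x^j\quad(j\le N),\qquad x^jv\quad(j+h\le N).
\label{basis}
\end{equation}

\begin{theorem}
\label{theoremtripod}
Let $g\ge1$ be odd, and $h=g+2$. There exist a curve \eqref{curve}, even
integers $N>M$ with $N+M=2h$, and a $g$-tripod $p+\sqrt{-1}\,q$ on $C$ with
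$p,q\in V(N,M)$.
\end{theorem}

\Proof We first construct a tripod on a complete curve, and then move its line
bundle.

Write $g=2n-1$. For large $\lambda$, let $\overline C$ be the complete
non-singular model of
$$
z^2=\rho(y),\qquad
\rho(y)=-\frac{\lambda}{y}\prod_{j=1}^{4n}
\left(1-\frac{y}{\lambda^{2j}}\right)^{\epsilon_j},
$$
where $\epsilon_j=1$ for $j\equiv1,2\mod4$, and $\epsilon_j=-1$ otherwise. Its
Weierstrass points $W_0,W_1,\dots,W_{4n},W_\infty$ lie over
$0,\lambda^2,\dots,\lambda^{8n},\infty$, so its genus is $2n=h-1$. Its real part
consists of $2n$ {\it small} circles over the intervals
$[\lambda^{4k-2},\lambda^{4k}]$, $1\le k\le2n$, and one {\it big} circle over
$[-\infty,0]$. Put
$$
\varphi=\frac{\sqrt\lambda\,z}{1+z^2},\qquad
\Phi=y(1+z^2)\left(\sqrt3+\sqrt{-1}\,\varphi\right),\qquad
E=W_\infty+\sum_{\epsilon_j=-1}W_j .
$$
Then $\deg E=h$, and $\Phi$ is a section of $L^2$ for $L=\mathcal O(E)$. As a
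section, it does not vanish at real points with $y\ne0,\infty$.

Fix $k$ and put $y=\lambda^{4k-1}s$, where $\lambda^{-2}\le|s|\le\lambda^2$. Let
$\tau=\lambda\rho$ for odd $k$, and $\tau=\lambda/\rho$ for even $k$. Each
factor of $\rho$ with $j\ne2k-1,2k$ equals its dominant monomial up to a
relative error $O(\lambda^{-1})$. Multiplying these monomials, we get
$$
\tau=\left(1+O(\lambda^{-1})\right)
\left(1-\frac1{\lambda s}\right)\left(1-\frac s\lambda\right),\qquad
\varphi^2=\frac{\tau}{(1+\tau/\lambda)^2}.
$$

On the $k$-th small circle we have $\lambda^{-1}\le s\le\lambda$. There
$|\varphi|\le1+o(1)$, and $\varphi=\pm1+o(1)$ at the two points with $s=1$.
Since $\arg\Phi=\arg(\sqrt3+\sqrt{-1}\,\varphi)$, the circle has type $0$, and
$\delta$ comes close to both $30^\circ$ and $-30^\circ$ on it. So it contains a
crest and a trough.

For $-\lambda^2\le s\le-\lambda^{-2}$ we have $1-o(1)\le\tau\le(1+o(1))\lambda$.
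Thus $|\varphi|\ge1-o(1)$. Moreover, $|\varphi|\to1$ at $s=-1$, and
$|\varphi|\to\infty$ at both ends of the interval. These intervals, for
$1\le k\le2n$, together form the interval $-\lambda^{8n+1}\le y\le-\lambda$.
Over it $\arg\Phi=180^\circ+\arg(\sqrt3+\sqrt{-1}\,\varphi)$. So the arc $z<0$
has type $1$, and the arc $z>0$ has type $2$. On each of them there are $4n+1$
successive points at which $\delta$ is alternately close to $30^\circ$ and
$-30^\circ$. After a slight shortening, this gives $2n-1$ disjoint crests and
$2n-1$ disjoint troughs. Thus $\Phi$ is a $g$-tripod for large $\lambda$, which
we now fix.

\medskip

Since $\deg L^2=2h$, the first cohomology of the square of any line bundle of
degree $h$ vanishes. By cohomology and base change (\cite{Mumford70}, \S5)
applied to a real Poincar\'e bundle, the spaces of sections of these squares
form a real vector bundle over $\Pic^h(\overline C)$. So $\Phi$ extends
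continuously to the squares of all real line bundles close to $L$. A tripod is
defined by strict inequalities on finitely many compact sets. Hence the square
of every real $L'$ close to $L$ has a $g$-tripod with the same arcs and circles.

Let $J$ be the identity component of $\Pic^0(\overline C)(\br)$. It is a compact
torus, and its Lie algebra is dual to the space of real holomorphic $1$-forms.
Let $P$ be a point of the big circle, and $P^\ast$ its image under the
hyperelliptic involution. Then $[P-P^\ast]\in J$, since both points lie on one
circle. Also $[E-hP]\in J$. Indeed, $E$ has zero or two points on each small
circle. Two such points can be brought together and then moved to $P$ as a
complex conjugate pair, and $W_\infty$ can be moved to $P$ along the big circle.

For a non-trivial character $\chi$ of $J$ there is a non-zero real holomorphic
form $\omega$ such that
$$
\chi([P-P^\ast])=\exp\left(2\sqrt{-1}\int_{W_\infty}^P\omega\right),
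$$
the integral being taken along the big circle. This is a non-constant analytic
function of $P$, so it equals $1$ at finitely many points. There are countably
many characters. Hence we can choose $P$ with $-\lambda<y(P)<0$ such that no
non-trivial character equals $1$ at $[P-P^\ast]$. By Kronecker's theorem, the
positive multiples of $[P-P^\ast]$ are dense in $J$. So for some $m\ge1$ the
bundle
$$
L'=\mathcal O\left(hP+m(P-P^\ast)\right)
$$
is so close to $L$ that its square has a $g$-tripod.

The points $P$ and $P^\ast$ are not on the arcs and circles of this tripod. In
the coordinate $x=1/(y-y(P))$, the curve $\overline C\setminus\{P,P^\ast\}$ has
the form \eqref{curve}, with $\infty_+=P$ and $\infty_-=P^\ast$. Real sections
of $(L')^2$ are functions from $V(2h+2m,-2m)$. The sign of a section is the sign
of the function, because the function $1$ is the square of a rational section of
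$L'$. \QED

\subsection{Coverings with the same pole order on both sheets}
\label{secexcess}
In $\bp^3$, a function from $V(N,M)$ costs the same degree as a function from
$V(N,N)$. The next lemma lets us use the difference $N-M$.

\begin{lemma}
\label{lemmaextension}
Let $C$ be a curve \eqref{curve}, and let $N>M$ be even integers with $N+M=2h$.
Let $W$ be a space of real regular functions on another non-singular affine
curve $C'$. Let $A\in V(N,M)\otimes W$, and let $B=\sum_{j=0}^{N-M-2}X^jB_j$
with $B_j\in W$. Then there is $F\in V(N,N)\otimes W$ such that
$$
\nu(F)\ge\nu(A)+\nu(B).
$$
Here $F$ and $A$ are considered on $C(\br)\times C'(\br)$, and $B$ on
$\br^\ast\times C'(\br)$.
\end{lemma}

\Proof By the Riemann--Roch theorem, for $2\le j\le N-M$ there is
$e_j\in V(N,M+j)$ with $e_j=x^{M+j}(1+O(1/x))$ at $\infty_-$. Put
$$
F=A+\sum_{j=0}^{N-M-2}t^{j+1}e_{j+2}B_j .
$$
As $t\to+0$, $F$ tends to $A$ on compact sets. On the real branch through
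$\infty_-$, substitute $x=X/t$. For $X$ in a compact subset of $\br^\ast$ we
have $A=O(t^{-M})$, and therefore
$$
F=t^{-M-1}X^{M+2}\left(B+O(t)\right).
$$
The factor in front is positive, since $M$ is even. So for small $t$ the islands
of $A$ and of $B$ give islands of $F$. The latter move to infinity, so they are
disjoint from the former. \QED

\medskip

For non-negative numbers $h_1,h_2,N_1,N_2$ put
\begin{equation}
\Theta=2h_1h_2+h_1N_2+N_1h_2+\tfrac72N_1N_2 .
\label{Theta}
\end{equation}
We shall see in Sect.~\ref{secP3} that this is the count which corresponds to
the constant $3/8$.

\begin{theorem}
\label{theoremexcess}
There exist positive integers $h_1,h_2,N_1,N_2$ and a number $\xi>0$ with the
following property. For every large $K$ there are curves
$C_i:\ v_i^2=G_i(x_i)$ of the form \eqref{curve} with $\deg G_i=2h_iK$, and a
function
$$
F\in V_1(N_1K,N_1K)\otimes V_2(N_2K,N_2K),
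$$
where $V_i$ refers to $C_i$, such that $\nu(F)\ge(\Theta+\xi-o(1))K^2$ on
$C_1(\br)\times C_2(\br)$.
\end{theorem}

\Proof Apply Theorem \ref{theoremtripod} to two odd numbers $g_1,g_2$, which
will be chosen at the end. We get $h_i=g_i+2$ and even numbers $N_i>M_i$. Put
$\Delta_i=N_i-M_i$, so that
\begin{equation}
N_i=h_i+\Delta_i/2 .
\label{NDelta}
\end{equation}

Rescale $x$ on each curve so that the roots of $G$, and the projections of the
arcs and circles of the tripod, lie in $(-1,1)$. As in Chmutov's construction
\cite{Chmutov92}, substitute for $x$ the Chebyshev polynomial of degree $K$. It
maps each of $K$ disjoint intervals diffeomorphically onto $(-1,1)$. So we get a
curve $C_i$ of the form \eqref{curve} with $\deg G_i=2h_iK$, and a
$g_iK$-tripod on it given by functions from $V_i(N_iK,M_iK)$.

Lemma \ref{lemmaproduct} gives
$A\in V_1(N_1K,M_1K)\otimes V_2(N_2K,M_2K)$ with $\nu(A)\ge8g_1g_2K^2$. Lemma
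\ref{lemmacylinder} for $C_1$ and $n=\Delta_2K/2-2$ gives a polynomial $H$ of
degree less than $\Delta_2K-2$ with coefficients in $V_1(N_1K,M_1K)$. Apply
Lemma \ref{lemmaextension} to $A$ and $H$, with $C=C_2$ and $C'=C_1$. We get
$A'\in V_1(N_1K,M_1K)\otimes V_2(N_2K,N_2K)$ with
$$
\nu(A')\ge\left(8g_1g_2+\tfrac94g_1\Delta_2-o(1)\right)K^2 .
$$

Now let $Q$ be the polynomial of Lemma \ref{lemmarect}(ii) for $a=\Delta_1$ and
$b=N_2$. On $\br^\ast\times C_2(\br)$ consider
$$
B=-\prod_{j=1}^{\Delta_1K-2}(X-j)+t\,x_2^2\,Q(X,tx_2).
$$
It has degree at most $\Delta_1K-2$ in $X$, and its coefficients lie in
$V_2(N_2K,N_2K)$. As $t\to0$, it tends to its first term. This term is positive
on $\Delta_1K/2-1$ bounded intervals, and each of them gives an island over each
of the $h_2K-1$ compact components of $C_2(\br)$. For $x_2=Y/t$ we have
$tB\to Y^2Q(X,Y)$. So each island of $Q$ gives two more islands of $B$, one on
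each sheet of $C_2$. Hence for small $t$
$$
\nu(B)\ge\left(\Delta_1(\tfrac12h_2+\tfrac74N_2)-o(1)\right)K^2 .
$$
Apply Lemma \ref{lemmaextension} to $A'$ and $B$, with $C=C_1$ and $C'=C_2$. We
get $F$ in the required space with $\nu(F)\ge\nu(A')+\nu(B)$.

By \eqref{Theta} and \eqref{NDelta},
$$
\Theta=\tfrac{15}2h_1h_2+\tfrac94h_1\Delta_2+
\Delta_1(\tfrac12h_2+\tfrac74N_2).
$$
So the required inequality holds with
$$
\xi=8g_1g_2-\tfrac{15}2(g_1+2)(g_2+2)-\tfrac92\Delta_2 .
$$
The essential point is that $\Delta_1$ has cancelled. First take $g_2=31$. This
fixes $\Delta_2$, and then $\xi=g_1/2-495-9\Delta_2/2$. This is positive for
large $g_1$. \QED

\section{Deformations of iterated double coverings to surfaces in $\bp^3$}
\label{secP3}

Here we deduce Theorem \ref{Intmain} from Theorem \ref{theoremexcess}. It is
convenient to work with cubes rather than simplices. Let $\beta_\square(n)$ be
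the maximal number of regular components in $\br_+^3$ of a polynomial of degree
at most $n$ in each of three variables. This is a non-decreasing function of
$n$. Put
$$
\kappa=\liminf_{n\to\infty}\beta_\square(n)/n^3 .
$$

\begin{lemma}
\label{lemmacube}
One has $\zeta\ge\kappa/6$. In particular, $\kappa$ is finite.
\end{lemma}

\Proof Apply Lemma \ref{lemmablocks} to the set of all
$\gamma\in\bz_{\ge0}^3$ with $\gamma_1+\gamma_2+\gamma_3<s$. We get a polynomial
of total degree at most $(s+2)(n+2)$ with at least $s^3\beta_\square(n)/6$
regular components. For any $d\ge(s+2)(n+2)$, a generic small perturbation of
degree $d$ defines a non-singular surface in $\bp^3$ and keeps these components.
Letting $s\to\infty$, we get $\zeta\ge\beta_\square(n)/(6(n+2)^3)$ for every
$n$. \QED

\medskip

We consider systems $S$ of the form
\begin{equation}
P_0(x)=0,\quad v_1^2=P_1(x),\quad v_2^2=P_2(x),\quad v_3^2=P_3(x,v_1,v_2),
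\label{system}
\end{equation}
where $x=(x_1,x_2,x_3)$, and $P_3$ has degree at most one in each of $v_1,v_2$.
We call $S$ {\it split} if $P_3$ does not involve $v_1,v_2$. We denote by $c(S)$
the number of regular components of $S$ in $\br_+^3\times\br^3$.

Let $n=(n_0,n_1,n_2,n_3)$ be a vector of non-negative even integers. We say that
$S$ has {\it format $n$ in $x_k$} if each $P_i$ has weighted degree at most
$n_i$, where $x_k,v_1,v_2$ have weights $1,\ n_1/2,\ n_2/2$, and the other two
coordinates have weight $0$. Put
$$
e=(2,2,2,4).
$$
A system of format $n$ also has format $n+e$. We call a vector $n$
{\it admissible} if $2n_3\ge n_1+n_2$. For example, $e$ is admissible.

\begin{lemma}
\label{lemmagluing}
Let systems $S'$ and $S''$ have formats $n'$ and $n''$ in $x_k$, and equal
formats in each of the other two coordinates. Suppose that $S''$ is split, and
that either $S'$ is split or $n''$ is admissible. Then there is a system $S$ of
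format $n'+n''+e$ in $x_k$, and of the same formats as before in the other
coordinates, with $c(S)\ge c(S')+c(S'')$. It is split if $S'$ is split.
\end{lemma}

\Proof Let $k=1$. For small $t>0$ put
$$
P_i=P'_i+t^{e_i}x_1^{n'_i+e_i}P''_i(t^2x_1,x_2,x_3).
$$
In checking the format, only the monomials of $P'_3$ which involve $v_1$ or
$v_2$ need attention. Their new weight is at most
$n'_3+(n''_1+n''_2)/2+2$. This is less than $n'_3+n''_3+4$ if $n''$ is
admissible.

As $t\to0$, the system $S$ tends to $S'$. Now substitute
$$
x_1=X/t^2,\qquad v_i=\mu_i\widetilde v_i,\qquad
\mu_i=t^{-n'_i-e_i/2}X^{(n'_i+e_i)/2},
$$
and divide the equation containing $P_i$ by $\mu_i^2$. The second summand of
$P_i$ becomes $P''_i(X,x_2,x_3)$. Before the division, the first summand is
$O(t^{-2n'_i})$ for $i\le2$, and $O(t^{-2n'_3-2})$ for $i=3$. So after the
division it is $O(t^2)$, together with its derivatives, on compact subsets of
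$\{X>0\}$. Thus in these coordinates $S$ tends to $S''$. For small $t$, the
components coming from $S'$ and from $S''$ are disjoint. \QED

\medskip

Let $a_1,a_2,a_3\in\bz_{\ge0}^4$. We say that a number $\theta$ is
{\it attained on} $(a_1,a_2,a_3)$ if there is an integer $m\ge0$ such that, for
even $K\to\infty$, there are systems $S$ of format $Ka_k+me$ in $x_k$,
$k=1,2,3$, with $c(S)\ge(\theta-o(1))K^3$. The number $m$ can always be
increased. So Lemma \ref{lemmagluing} gives the following {\it additivity}, and
its analogues for the other two arguments.

{\it Let $\theta'$ be attained on $(a'_1,a_2,a_3)$, and let $\theta''$ be
attained on $(a''_1,a_2,a_3)$ by split systems. If the first systems are split
too, or if $a''_1$ is admissible, then $\theta'+\theta''$ is attained on
$(a'_1+a''_1,a_2,a_3)$. In the former case it is attained by split systems.}

Let $u_0,u_1,u_2,u_3$ be the standard basis of $\bz^4$. Define a symmetric
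trilinear form $T$ by
\begin{equation}
\begin{aligned}
&T(u_0,u_0,u_0)=8\kappa, && T(u_0,u_0,u_i)=2,\\
&T(u_0,u_i,u_i)=7/2, && T(u_0,u_i,u_j)=1/2
\end{aligned}
\label{formT}
\end{equation}
for distinct $i,j\in\{1,2,3\}$, and by $T=0$ on triples of basis vectors which
do not contain $u_0$. The next lemma is Bihan's count \cite{Bihan03a}, written
for cubes and for three successive doublings.

\begin{lemma}
\label{lemmastandard}
The number $T(a_1,a_2,a_3)$ is attained on $(a_1,a_2,a_3)$ by split systems.
\end{lemma}

\Proof By additivity and symmetry, it is enough to consider the four triples in
\eqref{formT}. Put $R(x)=-\prod_{j=1}^K(x-j)$. It has $K$ simple positive roots,
and the curve $v^2=R(x)$ has $K/2$ ovals. The polynomials $P_i$ which are not
mentioned below are equal to $1$. Each of them doubles the number of components.

{\bf Case $(u_0,u_0,u_0)$:} Take $P_0$ with $\beta_\square(K)$ regular
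components. Then $c(S)=8\beta_\square(K)$.

{\bf Case $(u_0,u_0,u_i)$:} Take $P_0(x_1,x_2)$ from Lemma \ref{lemmarect}(i)
with $a=b=1$, and $P_i=R(x_3)$. Then $c(S)\ge4\cdot(1-o(1))K^2\cdot K/2$.

{\bf Case $(u_0,u_i,u_i)$:} Take $P_0=R(x_1)$. For $P_i(x_2,x_3)$ take the
polynomial of Lemma \ref{lemmarect}(ii) with $a=b=1$, minus a small regular
value. By (c), $c(S)\ge4\cdot K\cdot(\frac78-o(1))K^2$.

{\bf Case $(u_0,u_i,u_j)$:} Take $P_0=R(x_1)$, $P_i=R(x_2)$, $P_j=R(x_3)$. Then
$c(S)=2\cdot K\cdot(K/2)^2$. \QED

\medskip

Surfaces in $\bp^3$ correspond to the vector $w=(1,2,4,8)$. Since $2+4+8=14$ and
$2^2+4^2+8^2=84$, we have
\begin{equation}
T(w,w,w)=8\kappa+3\cdot2\cdot14+3\left(\tfrac72\cdot84+
\tfrac12(14^2-84)\right)=8\kappa+1134 .
\label{Twww}
\end{equation}

\begin{lemma}
\label{lemmaelimination}
If $\theta$ is attained on $(lw,lw,lw)$ for a positive integer $l$, then
$512\,l^3\kappa\ge\theta$.
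\end{lemma}

\Proof We use three times the deformation of a double covering to a doubled
hypersurface, as in \cite{Bihan03a}. Replace \eqref{system} by
$$
P_0=tv_1,\quad v_1^2-P_1=tv_2,\quad v_2^2-P_2=tv_3,\quad v_3^2=P_3 .
$$
For small $t\ne0$ the regular components persist. The first three equations
express $v_1,v_2,v_3$ as polynomials in $x$. If the format is $Klw+me$, their
degrees in each variable are at most $lK+2m$, $2lK+4m$ and $4lK+8m$. The last
equation becomes a polynomial in $x$ of degree at most $8lK+16m$ in each
variable. Its regular components correspond to those of the system. So
$\beta_\square(8lK+16m)\ge(\theta-o(1))K^3$ for even $K$. Since $\beta_\square$
is non-decreasing, the statement follows. \QED

\medskip

Lemmas \ref{lemmastandard} and \ref{lemmaelimination}, with \eqref{Twww}, give
$504\kappa\ge1134$, that is, $\kappa\ge9/4$. By Lemma \ref{lemmacube}, this
recovers the known bound $\zeta\ge3/8$.

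Now take the data of Theorem \ref{theoremexcess}, and put
$$
a_1=(0,2h_1,0,N_1),\qquad a_2=(0,0,2h_2,N_2),\qquad a_3=(1,0,0,0).
$$
By \eqref{formT} and \eqref{Theta}, $T(a_1,a_2,a_3)=\Theta$. Consider the system
$$
R(x_3)=0,\quad v_1^2=G_1(x_1),\quad v_2^2=G_2(x_2),\quad v_3^2=F-\eta,
$$
where $\eta>0$ is a small regular value of $F$. By \eqref{basis}, it has format
$Ka_k$ in $x_k$. By (c), it has at least $(\Theta+\xi-o(1))K^3$ regular
components. A translation of $x_1,x_2$ moves them over $\br_+^3$ and preserves
the formats. Thus $T(a_1,a_2,a_3)+\xi$ is attained on $(a_1,a_2,a_3)$.

Choose $l$ so large that the three vectors $lw-a_k$ are non-negative and
admissible. This is possible because $2w_3>w_1+w_2$. Using additivity, attach
one after another the split systems of Lemma \ref{lemmastandard} for the triples
$$
(lw-a_1,\,a_2,\,a_3),\qquad(lw,\,lw-a_2,\,a_3),\qquad(lw,\,lw,\,lw-a_3).
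$$
Since $T$ is trilinear, the number $l^3T(w,w,w)+\xi$ is attained on
$(lw,lw,lw)$. By Lemma \ref{lemmaelimination} and \eqref{Twww},
$$
512\kappa\ge8\kappa+1134+\xi/l^3 .
$$
Together with Lemma \ref{lemmacube}, this proves Theorem \ref{Intmain} in the
following form.

\begin{theorem}
\label{theoremmain}
The maximal number $\beta(d)$ of connected components of a non-singular real
surface of degree $d$ in $\bp^3$ satisfies
$$
\lim_{d\to\infty}\frac{\beta(d)}{d^3}\ \ge\ \frac38+\frac{\xi}{3024\,l^3}\
>\ \frac38 .
$$
\end{theorem}

\end{document}
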